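# The price of visibility: sharp crossing bounds for symmetric diagrams of +achiral alternating knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ermotti, Quach Hongler and Weber proved that the +achirality of a prime alternating arborescent knot is visible on some diagram, in general not a minimal one. We determine how large such a diagram must be, with and without the arborescence hypothesis. Every prime alternating +achiral knot with $n$ crossings has a diagram displaying the symmetry with $O(n^{3/2})$ crossings. For arborescent knots $O(n\log n)$ crossings suffice. Both bounds are optimal up to constant factors.

## 1. Introduction

Knots and diagrams are oriented, and diagrams lie on the round sphere $S^2\subset S^3$. A knot is *+achiral* if some orientation-reversing homeomorphism of $S^3$ preserves the knot and its orientation. Write $\widehat D$ for the diagram $D$ with all crossings changed. For a homeomorphism $\phi$ of $S^2$, write $\phi(D)$ for the image diagram, with overpasses sent to overpasses.

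A diagram can display +achirality in two ways [EQW, Definitions 2.4 and 2.5].

- $D$ has **type R** if $\Phi(D)=\widehat D$ for a rotation $\Phi$ of finite order.
- $D$ has **type S** if $\phi(D)=D$ for an orientation-reversing isometry $\phi$ of finite order.

We call $D$ **2-periodic** if it is invariant under a half-turn of $S^2$. Let $c_R(K)$, $c_S(K)$ and $c_2(K)$ be the least numbers of crossings in diagrams of $K$ of these three kinds, and let $c(K)$ be the crossing number. As in [EQW], *arborescent* refers to the reduced alternating diagrams of $K$ (see §3.1).

### Previous results

Let $K$ be prime, alternating and +achiral.

- If $K$ is arborescent, it has a type R diagram with a symmetry of order 4 [EQW, Theorem 5.1]. No bound on the number of crossings is stated.
- If the order of +achirality of $K$ is not 4, the symmetry is visible on a minimal diagram [EQW, Theorem 7.1]. For order 4 this can fail, as the Dasbach–Hougardy knot shows [EQW, §6].
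- The non-arborescent case of order 4 is left open in [EQW]. The bare existence of a symmetric diagram follows from the linearization of symmetries of hyperbolic knots; see Luo [Lu], Boyle–Rouse–Williams [BRW] and Conant [Co, Lemma 4.1]. That argument does not control the number of crossings.

Relatedly, periods $q\ge3$ of prime alternating knots are visible on minimal diagrams ([CQ]; see also [B1]). Crossing numbers of symmetric diagrams of strongly invertible knots are studied in [La, Na]. I know of no earlier general upper bound for $c_R$ or $c_S$, and of no superlinear lower bound for $c_R$, $c_S$ or $c_2$.

### New results

**Theorem A.** *There is an absolute constant $C$ with the following property. Let $K$ be a prime alternating +achiral knot, and put $n=c(K)$.*

1. *Both $c_R(K)$ and $c_S(K)$ are at most $Cn^{3/2}$.*
2. *If $K$ is arborescent, both are at most $Cn\log n$.*
3. *If $c_S(K)=n$, then $c_R(K)\le Cn$.*

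*In (2), and in (1) whenever $c_S(K)>n$, the symmetries can be taken to have order 4.*

**Theorem B.** *There are $\epsilon>0$ and prime alternating +achiral knots $K_m$ and $K'_d$, with $c(K_m)\asymp m^2$, $c(K'_d)\asymp2^d$ and $K'_d$ arborescent, such that for all large $m$ and $d$*

$$\min\{c_R(K_m),c_S(K_m)\}\ \ge\ c_2(K_m)\ \ge\ \epsilon\,c(K_m)^{3/2},$$

$$\min\{c_R(K'_d),c_S(K'_d)\}\ \ge\ c_2(K'_d)\ \ge\ \epsilon\,c(K'_d)\log c(K'_d).$$

**Corollary.** *Among prime alternating +achiral knots with at most $n$ crossings, the maxima of $c_R$ and of $c_S$ are $\Theta(n^{3/2})$. Among the arborescent ones they are $\Theta(n\log n)$.*

Theorem B also shows that displaying a period 2 of an alternating knot by a rotation of the diagram can require superlinearly many crossings. For every other period it requires no extra crossings.

Sections 2–4 prove Theorem A, and Sections 5–6 prove Theorem B.

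**Conventions.** The letter $C$ denotes an absolute constant that may change from line to line. A reduced alternating diagram realizes the crossing number (Kauffman, Murasugi, Thistlethwaite; see [Mu]). It is prime exactly when the knot is prime, and then the knot is hyperbolic unless it is a $(2,q)$-torus knot [Me].

The symmetry of a type S or 2-periodic diagram of a nontrivial knot generates a group that **acts freely on the diagram**. Indeed, a nontrivial element with a fixed point on the diagram would fix a point of the oriented knot. It would then fix the whole knot, and the knot would be trivial.

## 2. Two planar lemmas

A *disc graph* is a finite graph embedded in a closed disc, with all degrees at most 4, that meets the boundary only in vertices of degree one. These vertices are its *ends*. The *length* $|\alpha|$ of an arc or curve $\alpha$ in general position is its number of intersections with the graph.

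The first lemma is a standard discrete form of Besicovitch's inequality.

**Lemma 2.1.** *Let a disc graph have $v$ interior vertices, and divide the boundary into four arcs. Then some two opposite arcs are joined by a simple arc of length at most $2\sqrt v$.*

*Proof.* Let $d_1,d_2$ be the least lengths for the two opposite pairs. By planar duality and Menger's theorem, the graph contains $d_1$ edge-disjoint paths joining the second pair and $d_2$ edge-disjoint paths joining the first. Each path of one family shares an interior vertex with each path of the other. A vertex lies on at most two paths of each family, so $d_1d_2\le4v$. ∎

**Lemma 2.2.** *Let $G$ be a disc graph with $v$ vertices in all, and with ends $p_1,\dots,p_k,p_\infty$ in any cyclic order. Give $p_2,\dots,p_k$ positive weights $w_i$ with sum $W$, and retract these ends slightly into the interior along their edges. Then there are disjoint proper arcs $\beta_i\ni p_i$, for $2\le i\le k$, each separating $p_1$ from $p_\infty$, such that*

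$$\sum_{i\ge2}w_i\ell_i\le33\,W\sqrt v,$$

*where $\ell_i$ is the number of points of $G\cap\beta_i$ other than $p_i$.*

*Proof.* Assume $k\ge2$. Before retracting the ends, we subdivide the disc recursively into cells. For a cell $R$, let $W_R$ be its total weight and $v_R$ the number of vertices of $G$ in it. A cell with exactly one weighted end is *final*. Any other cell is cut by a proper arc $\alpha_R$, chosen as follows.

- If some end has weight at least $W_R/8$, cut it off by an arc of length 1.
- Otherwise divide $\partial R$ greedily into four arcs, each of weight at least $W_R/8$, and apply Lemma 2.1.

In both cases $|\alpha_R|\le2\sqrt{v_R}$, and each new cell is final or has weight at most $\frac78W_R$. The non-final cells of depth $d$ have disjoint interiors and weights at most $(7/8)^dW$. Applying Cauchy–Schwarz at each depth gives

$$\sum_RW_R|\alpha_R|\le\sum_{d\ge0}2(7/8)^{d/2}W\sqrt v\le31\,W\sqrt v.\tag{2.1}$$

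Now retract the weighted ends within their final cells. The boundary of the disc then has length 2.

Suppose the boundary of a cell $R$ is divided into two arcs $\lambda$ and $\rho$. We claim that $\lambda$ can be pushed to $\rho$ across one final cell at a time, with the following property. Just before and just after crossing a final cell $R_0$, the moving arc is simple, and it lies in the union of $\partial R$ and the cuts $\alpha_{R'}$ with $R_0\subsetneq R'\subseteq R$.

To see this, name the two halves of $R$ as $R',R''$ so that $R'\cap\lambda$ and $R''\cap\rho$ are single nondegenerate arcs. If both endpoints of $\alpha_R$ lie on $\lambda$, take for $R'$ the half missing $\rho$. If both lie on $\rho$, take for $R''$ the half missing $\lambda$. Otherwise either choice works. Push first across $R'$ and then across $R''$, using induction in each. This proves the claim.

Apply the claim to the whole disc, with $p_1\in\lambda$ and $p_\infty\in\rho$. The original position of $p_i$ lies on the moving arc just before or just after its final cell is crossed. Push a short finger from there to $p_i$, and call the resulting arc $\beta_i$. These arcs do not cross one another, so a small perturbation makes them disjoint and proper. Finally $\ell_i\le2+\sum_{R\ni p_i}|\alpha_R|$, and (2.1) gives the bound. ∎

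## 3. Symmetric diagrams of tangles

### 3.1. The canonical decomposition

Let $D$ be a reduced prime alternating knot diagram. A *Haseman circle* meets $D$ in four points and has crossings on both sides. We use the following results of Quach Hongler and Weber [QW, Theorems 1 and 2, Lemma 1], which go back to Bonahon and Siebenmann.

Up to isotopy there is a unique minimal family of disjoint Haseman circles cutting $S^2$ into pieces of three kinds:

- *singletons*, which are discs containing one crossing;
- *rings* ("band diagrams" in [QW]), which have no crossings and at least three cyclically arranged holes, consecutive holes being joined by two parallel arcs;
- *basic pieces*, which have no crossings, are not rings, and contain only boundary-parallel Haseman circles.

Every Haseman circle is isotopic to a member of the family or encloses consecutive holes of a ring. A flype moves a singleton hole of a ring past some consecutive holes and turns those holes over. We also allow the degenerate flype that turns the whole diagram over. The diagram is *arborescent* if it has no basic piece.

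In this section a *tangle* $T$ is the part of such a diagram inside a Haseman circle, and $|T|$ is its number of crossings. It has two strands and no closed component. We place it in the unit ball $B$, with its diagram in the disc $z=0$ and its endpoints at $(\pm1,\pm1,0)/\sqrt2$. Let $\sigma_x,\sigma_y,\sigma_z$ be the half-turns about the coordinate axes.

Write $\sim$ for equivalence of unoriented tangles under flypes and isotopies inside the disc. Write $+$ for horizontal sum, and $[a]$ for an alternating horizontal row of $a$ crossings. Thus $[1]+T\sim\sigma_xT+[1]$.

By the results above, $T$ is exactly one of the following: a crossing, a horizontal sum, a vertical sum, or a basic piece with tangles inserted in its inner holes. Two further facts follow.

**(F1)** In the last case, every flype takes place inside an inserted tangle.

**(F2)** A horizontal sum is equivalent to $T_1+\dots+T_k+[a]$, where no $T_i$ is a crossing or a horizontal sum. The numbers $k,a$ and the classes of the $T_i$ depend only on the class of $T$.

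For (F2), suppose the $i$-th summand that is not a crossing has $e$ one-crossing summands to its left. Then the class of its image under $\sigma_x^e$ is unchanged by every flype. Vertical sums are treated throughout by exchanging $x$ and $y$.

### 3.2. One step of the recursion

For $\sigma\in\{\sigma_x,\sigma_y,\sigma_z\}$, call $T$ **$\sigma$-symmetric** if $\sigma T\sim T$ and $\sigma$ exchanges the two incoming endpoints. The next lemma is close in spirit to [EQW, §5.2] and to Boyle's classification of involutions [B2].

**Lemma 3.1.** *Let $T$ be $\sigma$-symmetric with $|T|\ge2$. After flypes, one of the following holds, with $|T_i|<|T|$ for all $i$.*

**(a)** *$\sigma=\sigma_z$. Either the diagram is invariant and misses the centre, or it is invariant outside a central disc containing a $\sigma_z$-symmetric tangle $T_1$.*

**(b)** *$\sigma\ne\sigma_z$. The diagram is invariant, and misses the axis of $\sigma$, outside $k\ge1$ discs centred on that axis. These discs contain $\sigma$-symmetric tangles $T_1,\dots,T_k$. If $T$ is arborescent and $k\ge2$, then $T$ is the sum of the $T_i$ along the axis.*

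**(c)** *Up to exchanging $x$ and $y$, we have $T=T_1+[1]$ and $\sigma\ne\sigma_x$, and $T_1$ is $\sigma_x\sigma$-symmetric.*

*Proof.* We begin with an observation. Suppose the diagram is invariant outside some discs permuted by $\sigma$, and that $\sigma$ respects the pairing of endpoints inside the discs. Following the strands from the incoming endpoints shows that $\sigma$ exchanges the two strands and preserves their directions. So $\sigma$ fixes no point of the diagram outside the discs, and it exchanges the incoming endpoints of every invariant disc.

Suppose the outer piece of $T$ is basic. By (F1), it is isotopic to its image under $\sigma$. The resulting automorphism of a connected plane graph is realized by an involution of the disc. By Kerékjártó's theorem this involution is conjugate to $\sigma$ (compare [EQW, Lemma 3.1]). So we may assume that the piece is invariant, and that $\sigma$ carries the tangle in each hole to one equivalent to the tangle in the image hole.

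Use flypes to make the tangles in exchanged holes correspond exactly. The observation then gives (a) or (b). In (b) we have $k\ge1$ because the diagram is connected.

Now let $T=T_1+\dots+T_k+[a]$ as in (F2). If $\sigma=\sigma_x$, then $\sigma T_i\sim T_i$ for every $i$. We obtain (b), with one disc for each $T_i$ and one for each of the $a$ crossings.

If $\sigma\ne\sigma_x$, then (F2) gives $T_{k+1-i}\sim\sigma_x^a\sigma T_i$. Put

$$L=T_1+\dots+T_{\lfloor k/2\rfloor}+[\lfloor a/2\rfloor].$$

Then $T\sim L+M+\sigma L$. Here $M$ consists of $\sigma_x^{\lfloor a/2\rfloor}T_{(k+1)/2}$ if $k$ is odd, followed by $[1]$ if $a$ is odd. In every case $\sigma M\sim M$.

If $L$ has a crossing, the observation gives (a) or (b), with a single disc containing $M$, or with no disc if $M$ has no crossing. Otherwise $k=a=1$ and $\sigma_x\sigma T_1\sim T_1$. Following the endpoints through the crossing shows that $\sigma_x\sigma$ exchanges the incoming endpoints of $T_1$. This is (c). ∎

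### 3.3. Models

For each $\sigma$, fix an orientation-preserving diffeomorphism $g_\sigma$ of $B$ that preserves the set of four endpoints and satisfies $g_\sigma\sigma g_\sigma^{-1}=\sigma_z$. Take $g_{\sigma_z}=\mathrm{id}$.

A *rotational diagram* is a $\sigma_z$-invariant tangle diagram $X$, not necessarily alternating, that misses the centre. Its *width* $w(X)$ is the least length of an arc from the centre to the boundary. A **model** of a $\sigma$-symmetric tangle $T$ is a rotational diagram representing $g_\sigma(T)$, up to isotopy in $B$ fixing the endpoints.

**Lemma 3.2.** *Let $g$ be an orientation-preserving diffeomorphism of $B$ that commutes with $\sigma_z$ and preserves the set of endpoints. For every rotational diagram $X$, the tangle $g(X)$ has a rotational diagram with at most $|X|+C_g$ crossings and width at most $w(X)+C_g$, where $C_g$ depends only on $g$.*

*Proof.* Replacing $g$ and $X$ by $g\sigma_x$ and $\sigma_xX$ if necessary, assume that $g$ fixes both poles. Then $g|_{\partial B}$ is equivariantly isotopic to the identity, as one sees in the quotient sphere with its two branch points.

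By Alexander's trick, $g(X)$ is isotopic to a smaller copy of $X$ surrounded by the trace of the endpoints under this isotopy. The trace consists of four arcs in a spherical shell. It is invariant, misses the axis, and does not depend on $X$. Push it equivariantly towards the plane $z=0$ and project it generically. ∎

We also need a twisting map. For odd $a$, let $q_a$ rotate each disc $\{x=\text{const}\}$ of $B$ through an angle $\psi(x)$, where $\psi=0$ for $x\le-\frac12$ and $\psi(x)+\psi(-x)=\pm a\pi$. For the appropriate sign, $q_a(T)$ is isotopic to $T+[a]$. With $\zeta=y+iz$ we have $\sigma_y(x,\zeta)=(-x,\bar\zeta)$ and $\sigma_z(x,\zeta)=(-x,-\bar\zeta)$. Hence

$$q_a\sigma_yq_a^{-1}=\sigma_z,\qquad q_a\sigma_zq_a^{-1}=\sigma_y.\tag{3.1}$$

**Proposition 3.3.** *A $\sigma$-symmetric tangle with $n$ crossings has a model with at most $Cn^{3/2}$ crossings. If it is arborescent, it has a model with at most $Cn\log(2n)$ crossings.*

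*Proof.* A $\sigma$-symmetric single crossing is invariant and misses the axis, so it has a model of bounded size.

Otherwise apply Lemma 3.1. Number the subtangles $T_1,\dots,T_k$ so that $T_1$ is a largest one, and put $n_0=|T|-\sum|T_i|$. From models $X_i$ of the $T_i$ we shall build a model $X$ of $T$ with

$$w(X)\le\sum_iw(X_i)+C(n_0+k+1),\tag{3.2}$$

$$|X|\le\sum_i|X_i|+C(n_0+k+1)+C\sum_{i\ge2}(\ell_i+1)(w(X_i)+1).\tag{3.3}$$

Here the numbers $\ell_i$ will satisfy

$$\sum_{i\ge2}\ell_i|T_i|\le C\sqrt{|T|}\sum_{i\ge2}|T_i|,\qquad\text{and }\ell_i\le2\text{ if }T\text{ is arborescent}.\tag{3.4}$$

*Case (a).* Substitute $X_1$ for $T_1$, if there is a central disc. The rest of the diagram has $n_0$ crossings and at most $2n_0+4$ edges, which gives (3.2) and (3.3).

*Case (c).* By (3.1), the map $g_\sigma q_1g_{\sigma_x\sigma}^{-1}$ commutes with $\sigma_z$. Apply Lemma 3.2 to this map and $X_1$.

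*Case (b).* Rotate $B$ so that the axis of $\sigma$ becomes the $z$-axis, and use cylindrical coordinates $(r,\theta,z)$. The complement of the axis is $H\times S^1$, where $H$ is a half-disc with coordinates $(r,z)$.

Each $T_i$ occupies a ball $B_i$ centred on the axis. Removing a thin neighbourhood of the axis from $B_i$ leaves a solid torus $d_i\times S^1$, with $d_i\subset H$ a disc. We shall put an invariant representative of $T_i$ in this solid torus. Outside the $B_i$, the tangle lies arbitrarily close to the pages $\theta=0$ and $\theta=\pi$. In each page it is described by the same half-diagram $G\subset H$. Any isotopy of $H$ induces an equivariant isotopy of the whole picture.

The half-diagram has a pair of ends on each $d_i$ and a pair on $\partial B$. Temporarily merge each pair into a Y with a single end, called $p_i$ or $p_\infty$ respectively. This gives a disc graph with at most $C|T|$ vertices. Apply Lemma 2.2 with weights $|T_i|$ to obtain arcs $\beta_i$ and numbers $\ell_i$ satisfying (3.4). If $T$ is arborescent and $k\ge2$, the graph is a cycle with pendant edges. In that case we instead draw the cycle as a convex curve, which gives $\ell_i\le2$.

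Isotope $H$ so that the $\beta_i$ become lines $r=\text{const}$, with $p_1$ nearest the axis and $p_\infty$ farthest from it. Shrink each $d_i$ to a small box at $p_i$, bend its edge to arrive from the side of larger $r$, and undo the merging. The boxes now lie over disjoint intervals $I_i$ of the $r$-axis. No part of $G$ lies over the interior of $I_1$. For $i\ge2$, the part of $G$ over the interior of $I_i$ consists of at most $2\ell_i+2$ horizontal segments.

Apply the equivariant shear $\theta\mapsto\theta+z$, and project along $z$. Each page projects injectively into one of the disjoint sectors $|\theta|<1$ and $|\theta-\pi|<1$. So the two copies of $G$ contribute exactly $n_0$ crossings. The solid tori project to the disjoint annuli $I_i\times S^1$.

A rotational diagram in the $i$-th annulus defines a tangle in $B_i$, by undoing the shear and the isotopy. Up to isotopy this identification depends only on which end of the box is uppermost. So Lemma 3.2 turns $X_i$ into a diagram $Y_i$ that yields $T_i$, at bounded cost in crossings and width. By equivariantly widening a shortest arc across the annulus, we arrange that every radius in the two closed sectors meets $Y_i$ at most $w(X_i)+C$ times.

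The only further crossings are between $Y_i$ and the segments over $I_i$, and these segments project to radii in the sectors. This gives (3.3). The radius $\theta=1$ gives (3.2). The resulting diagram represents the image of $g_\sigma(T)$ under a fixed equivariant diffeomorphism, so one more use of Lemma 3.2 makes it a model.

*Summation.* Each node of the recursion has $n_0\ge1$ or at least two children. So the recursion tree of $T$ has fewer than $2|T|$ nodes, and the terms $n_0+k+1$ sum to $O(|T|)$. By (3.2), $w(X)\le C|T|$ at every node.

The last term of (3.3) is therefore at most $C\sqrt{|T|}\sum_{i\ge2}|T_i|$. In the arborescent case it is at most $C\sum_{i\ge2}|T_i|$. Charge this term evenly to the crossings of $T_2,\dots,T_k$.

Since $|T_i|\le|T|/2$ for $i\ge2$, the sizes of the successive tangles that charge a given crossing at least double. Each crossing is thus charged $O(\sqrt n)$ in total, or $O(\log 2n)$ in the arborescent case. ∎

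## 4. Proof of Theorem A

The following structure statement is essentially contained in [EQW, §§3, 4, 7]. We prove the exact form that we need.

**Proposition 4.1.** *A prime alternating +achiral knot has a reduced alternating diagram $D$ for which one of the following holds.*

1. *$D$ has type S.*
2. *Let $\phi$ be a quarter-turn followed by reflection in the equator. Outside two polar caps, $D$ is $\phi$-invariant as an oriented diagram. The caps contain $F$ and $\phi(F)$, where $F$ is a $\sigma_z$-symmetric tangle.*

*If the knot is arborescent, (2) holds.*

*Proof.* Let $D$ be a reduced alternating diagram with $n$ crossings. The flyping theorem [MT] says that two reduced alternating diagrams of the same oriented prime knot are related by flypes and orientation-preserving homeomorphisms of $S^2$. It applies to $D$ and $\widehat D$.

Colour black the faces swept out when overpasses are turned counterclockwise, and colour the other faces white. The colours are exchanged by $D\mapsto\widehat D$, and by $D\mapsto\phi(D)$ when $\phi$ reverses orientation. They are preserved by turning over.

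The pieces of the canonical decomposition form a tree, which has a unique *centre*. This is either a circle with $n/2$ crossings on each side, or a piece with fewer than $n/2$ crossings in each hole. Flypes preserve the centre. They also preserve the common colour of the two faces that run along all the holes of a given ring. That colour differs in $D$ and $\widehat D$, so the centre is not a ring.

Let $J$ be the central basic piece, or a thin annulus around the central circle. Up to turning the whole diagram over, every flype takes place in a hole of $J$. So there is a homeomorphism $\phi$ preserving $J$ such that flypes in the holes transform $D$ into

- $\phi(\widehat D)$, if $\phi$ preserves orientation;
- $\phi(D)$, if $\phi$ reverses orientation.

In both cases $\phi$ exchanges the colours of the faces of $J$.

Regard the holes as the vertices of a connected plane graph. By [EQW, Lemma 3.1] and Kerékjártó's theorem, we may take $\phi$ to be an isometry of finite order. It preserves the directions of the edges of $J$ and their cyclic order along the knot. So any power of $\phi$ that preserves one edge is the identity.

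Suppose $\phi$ is a rotation. Its fixed points lie neither in faces nor on edges, so they are vertices. To exchange colours, $\phi$ must act at such a vertex as a quarter-turn. But a quarter-turn cannot preserve the pair of incoming edges. Hence $\phi$ reverses orientation. No odd power of $\phi$ is a reflection, since its mirror circle would meet a face or an edge. Thus $\langle\phi\rangle$ acts freely away from two poles.

On each free orbit of holes, use flypes to make the tangles exact images of one another. If all orbits are free, we obtain (1). Otherwise the poles lie in two holes exchanged by $\phi$, and $\phi^2\ne\mathrm{id}$. Since $\phi^2$ preserves the incoming edges of these holes, it is a half-turn, and we obtain (2).

For an arborescent diagram $J$ is an annulus. If the action on its two holes were free, $\phi$ would be the antipodal map. That map preserves the colours of the four faces of $J$, so this is impossible and (2) holds. ∎

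Next we pass from type S to type R at linear cost.

**Lemma 4.2.** *Suppose a nontrivial knot has a type S diagram $D$ with $N$ crossings and a symmetry of order $m$. Then it has a type R diagram with at most $CN$ crossings and a symmetry of order $m$.*

*Proof.* The group generated by the symmetry acts freely on the connected diagram $D$, so it contains no reflection. It is therefore generated by the rotation $\rho$ through $2\pi/m$ followed by reflection in the equator, and $m$ is even. We may take the poles to lie in faces. The quotient of $S^2$ is a projective plane containing a graph with $v=N/m\ge1$ vertices.

*A short equator.* In the quotient, choose a one-sided closed curve of least length $r$. We may assume that it is simple and misses the image of the poles. After an equivariant isotopy, its preimage is the equator. Cutting along the curve gives a disc graph $G$ with $v$ interior vertices and $2r$ ends. This is the northern half of $D$ modulo $\rho^2$.

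Divide the boundary into four arcs, opposite arcs being identified in the projective plane, with at most $\lceil r/2\rceil$ ends on each. An arc joining two opposite sides closes up along one of them to a one-sided curve. It therefore has length at least $\lfloor r/2\rfloor$. Lemma 2.1 gives $r\le5\sqrt v$.

*Flattening.* Place the knot near $S^2\subset\mathbb R^3$ and project it to the equatorial plane. On the quotient disc, $\rho$ acts as a half-turn. In general position we obtain a type R diagram with $N+\frac m2|G\cap\rho G|$ crossings, where only interior intersections are counted. We may first move $G$ by any isotopy fixing the boundary and the centre. It remains to achieve $|G\cap\rho G|\le Cv$.

For a face $f$ of $G$, let $d(f)$ be the least length of an arc from the centre to $f$. Let $\eta$ be a shortest arc from the centre to the boundary, and put $w=|\eta|\le2v+r$. For $0\le j<w$, let $\gamma_j$ be the outer boundary of a thin neighbourhood of the union of the closed faces with $d\le j$. Choose these curves disjoint.

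The curve $\gamma_j$ meets $\eta$ once, just after the $(j+1)$-st point of $\eta\cap G$. It meets $G$ only near vertices incident both to a face with $d\le j$ and to a face with $d>j$. Each vertex has this property for at most two values of $j$. Hence $\sum|\gamma_j|\le8v$.

Make the $\gamma_j$ concentric circles, and make $\eta$ the radius $\theta=\pi$. Widen $\eta$ until $G$ lies in $|\theta|<\pi/4$, except for $w$ circular arcs. Over $|\theta|>\pi/2$, shift the arc next to $\gamma_j$ onto $\gamma_j$. Now $G$ and $\rho G$ meet in at most $2\sum|\gamma_j|+2w$ points.

The widening has moved the ends along the boundary. Restore them in a thin collar, by $2r$ arcs that are linear in polar coordinates and turn through less than $\pi$. This adds at most $4r^2$ intersections. The total is $O(v)$. ∎

*Proof of Theorem A.* In case (1) of Proposition 4.1, $c_S(K)=n$. In case (2), replace $F$ by a model $X$ from Proposition 3.3, and replace $\phi(F)$ by $\phi(X)$. Since $\phi^2(X)=X$, the result is a type S diagram of $K$ with a symmetry of order 4. It has at most $n+2|X|$ crossings. This proves the bounds for $c_S$, and Lemma 4.2 gives those for $c_R$. ∎

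## 5. The examples

Let $P^0$ be a 2-connected plane graph that is symmetric in the $y$-axis and meets that axis exactly in a path $v_0,\dots,v_k$. Form $P$ by symmetrically replacing each edge by three parallel edges.

Thicken the vertices of $P$ to discs. Thicken its edges to **ribbons** with 20 or 21 half-twists, all of the same handedness, giving mirror-image edges the same number. The $k$ ribbons along the axis are called **axial**.

Take the boundary of this surface, and cut it open at the two points where it meets the axis, beyond $v_0$ and $v_k$. This gives a connected alternating tangle diagram $T_P$, and $\sigma_y$ acts freely on the tangle. An arc of $T_P$ that joins two consecutive ribbons at a vertex is called a **corner**.

We can choose the numbers of half-twists so that $T_P/\sigma_y$ is a single arc. Indeed, if this quotient is disconnected, two different components meet along some ribbon. That ribbon is not axial, because $\sigma_y$ exchanges the two sides of an axial ribbon. Changing its parity, and that of its mirror image, merges the two components. After finitely many such changes, $T_P$ consists of two arcs exchanged by $\sigma_y$.

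Let $F=T_P+[21]$, with the sign that makes it alternating. Place $F$ in the northern hemisphere, and put $D=F\cup\phi(F)$, with $\phi$ as in Proposition 4.1(2). This diagram is alternating. Let $K=K(P^0)$ be the link it represents.

**Lemma 5.1.** *$K$ is a prime alternating hyperbolic knot with $c(K)\asymp|E(P^0)|$. It is +achiral, by a symmetry $h$ of order 4. The diagram $D$ is prime and twist-reduced. Its twist regions are the ribbons, the row $[21]$, and their images under $\phi$.*

*Proof.* The tangle $F$ is isotopic to $q_{21}(T_P)$. By (3.1), the latter is $\sigma_z$-invariant, with its two strands exchanged. In particular each strand joins two adjacent endpoints.

Let $h$ be the suspension of $\phi$ to $S^3$. Then $K$ is isotopic to $q_{21}(T_P)\cup h\,q_{21}(T_P)$. This link is $h$-invariant. It is connected because the second tangle joins the other adjacent pairs of endpoints. Since $h^2$ has no fixed point on $K$, neither has $h$. So $h$ preserves the orientation of $K$.

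One checkerboard graph of $F$ is a subdivision of $P$ together with 21 edges $v_0v_k$. It is nonseparable, and remains so when a further edge $v_0v_k$ is added. A checkerboard graph of $D$ is the 2-sum, along that edge, of this enlarged graph and its dual. It is therefore nonseparable, so $D$ is reduced and prime.

Being twist-reduced means that two crossings with a common pair of opposite faces lie in one twist region. At each crossing of a listed region, one pair of opposite faces includes a bigon internal to that region. The other pair consists of the two side faces of the region. So it suffices to check that different listed regions have different pairs of side faces.

Three parallel ribbons have side faces $\{f,b\}$, $\{b,b'\}$ and $\{b',f'\}$, and the faces $b,b'$ are side faces of no other region. The row $[21]$ and its image have side faces of different colours. This completes the check.

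The remaining assertions follow from the facts recalled in §1. ∎

We use the following standard consequence of geometrization and Mostow rigidity; see [Lu, DL, BRW].

**(U)** A diffeomorphism of finite order of the exterior of a hyperbolic knot is conjugate, on the interior, to an isometry. The isometries that preserve the direction of the longitude form a cyclic group. In particular, any two involutions that preserve this direction are conjugate.

**Lemma 5.2.** *Every type R or type S diagram of $K(P^0)$ is 2-periodic.*

*Proof.* In the cyclic group of (U), the orders of all orientation-reversing elements have the same 2-part. By Lemma 5.1 this 2-part is 4. So the symmetry of $S^3$ displayed by the diagram has order $4u$ with $u$ odd. Its $2u$-th power acts on $S^2$ as a half-turn and preserves overpasses. ∎

## 6. Proof of Theorem B

The idea is that concentric curves in a 2-periodic diagram sweep out the knot complement. Negative curvature turns this into a sweep of the graph $P$. The symmetry then forces that sweep to pass the axial ribbons gradually. All constants in this section are independent of $P^0$.

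### 6.1. A uniform metric

**Lemma 6.1.** *There are absolute constants $\kappa,\varepsilon,C>0$ with the following property. The manifold $M=S^3\setminus K$ has a complete metric of sectional curvature at most $-\kappa$, whose end is a hyperbolic cusp. This metric has an isometric involution $\tau$ preserving the direction of the longitude. Moreover, there are compact connected sets $Z_t$ and $Z_e$, one for each ribbon $t$ and each corner $e$ of $T_P$, such that:*

1. *if $e$ joins $t$ to $t'$, then $Z_e$ meets $Z_t$ and $Z_{t'}$;*
2. *$\tau Z_t=Z_t$ if $t$ is axial;*
3. *the $\varepsilon$-ball about any point of these sets is isometric to a ball in $\mathbb H^3$;*
4. *no point of $M$ is within $\varepsilon$ of more than $C$ of these sets.*

*Proof.* Encircle each twist region of $D$ by a crossing circle, which bounds a crossing disc punctured twice by $K$. Let $M_0$ be the complement of $K$ and these circles. Since $D$ is prime and twist-reduced, the following results of Agol–D. Thurston and Futer–Purcell apply ([FP, §§2–3]; see also [Pu, Chapter 7]).

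- $M_0$ is hyperbolic and is glued from two right-angled ideal polyhedra. Each crossing disc is totally geodesic and consists of two ideal triangular faces.
- The cusps have horoball neighbourhoods with disjoint embedded interiors, whose boundary tori pass through the midpoints of the edges of these triangles.
- These tori are tiled by rectangles, the cross-sections of the ideal vertices. Each rectangle has two opposite sides of length 1 on crossing discs, and its other two sides have length at least 1. Each arc of $K$ between consecutive crossing discs has a rectangle with one side on each of those discs.
- $M$ is recovered by filling the crossing circles. For a region with $a$ crossings, the filling slope has length at least $a$.

Let $Z_t$ be the crossing disc of $t$ minus the open horoball neighbourhoods. It consists of the central parts of the two triangles, which touch at the edge midpoints. So it is connected, lies within distance 1 of its boundary horocycles, and is preserved by every isometry of the disc. Let $Z_e$ be a segment across a rectangle of $e$, joining the two crossing discs. Then (1) holds.

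Each torus contains an embedded open unit square. So the injectivity radius at depth 1 in each cusp is at least an absolute constant $\varepsilon_0$. Every point $x$ of our sets is within distance 2 of such a point. Suppose a nontrivial deck transformation moves a lift of $x$ by $\eta$. Then its first $\lfloor1/\eta\rfloor$ powers produce disjoint $\varepsilon_0$-balls inside a ball of radius $3+\varepsilon_0$. This bounds $\eta$ from below, and gives (3) in $M_0$ for some absolute $\varepsilon<1$.

A ball of radius 2 in $\mathbb H^3$ meets boundedly many horoballs with disjoint interiors, and boundedly many rectangles on each. Each rectangle is associated with at most three of our sets. This gives (4) in $M_0$.

We now construct the involution. Choose the crossing discs of $T_P$ invariantly under $\sigma_y$. The crossing circle of the row $[21]$ slides along $\partial B$ to a round circle in the plane $x=0$. That circle is invariant under $q_{21}$ and $\sigma_z$. So, in the position of Lemma 5.1, $h^2$ preserves the augmented link and each axial crossing disc of $T_P$.

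By Mostow rigidity, $h^2|_{M_0}$ is homotopic to an isometry $\tau$ with $\tau^2=\mathrm{id}$. This isometry is nontrivial because it moves some cusps. It permutes the filling slopes and preserves the direction of the longitude of $K$. Properly homotopic totally geodesic surfaces coincide, so $\tau$ preserves each axial disc. This gives (2).

Truncate each crossing-circle cusp where its filling slope has length exactly 7. This choice is $\tau$-invariant. It occurs at depth at least $\log(20/7)>1$, so it does not affect (3) or (4).

Now fill in the negatively curved solid tori of the Gromov–Thurston $2\pi$-theorem [BH]. Their metrics have the form $dr^2+f(r)^2d\mu^2+g(r)^2d\lambda^2$. Here $\mu,\lambda$ are Euclidean coordinates along and perpendicular to the slope, and $f,g$ depend only on the length 7. So the curvature is at most an absolute constant $-\kappa<0$. In these coordinates $\tau$ has the form $(\mu,\lambda)\mapsto(\pm\mu+a,\pm\lambda+b)$. It therefore extends to an isometric involution of $M$. ∎

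### 6.2. From a periodic diagram to a sweep of $P$

For a set $S$ of ribbons of $T_P$, let $\partial S$ be the set of corners joining $S$ to its complement. Let $s(S)$ be the number of axial ribbons in $S$.

**Proposition 6.2.** *There is an absolute constant $C_0\ge1$ with the following property. Suppose $K$ has a 2-periodic diagram $D'$ with $N$ crossings. Then there are sets of ribbons $S_0,\dots,S_p$ and numbers $\ell_0,\dots,\ell_p\ge0$ such that $s(S_0)=0$, $s(S_p)=k$, $\ell_0=\ell_p=0$, and*

$$\sum_j\ell_j\le2N,\qquad|\partial S_j|\le C_0\ell_j,\qquad|s(S_j)-s(S_i)|\le C_0(\ell_i+\ell_j+j-i)\quad(i<j).$$

*Proof.* By (U), we may identify the complement of the knot drawn by $D'$ with $M$, in such a way that the half-turn becomes $\tau$. Fix an invariant horoball neighbourhood $V$ of the cusp, at distance more than 1 from all the sets $Z$. Let $X$ be an invariant compact knot exterior that contains $M\setminus V$ and has $\partial X\subset V$.

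For a set $U$ of crossings of $D'$, let $\partial U$ be the set of edges of $D'$ with exactly one end in $U$.

**Step 1: from sets of crossings to subsets of $M$.** The half-turn acts freely on the edges and crossings of $D'$, and its two fixed points lie in different faces. Draw the dual graph invariantly, and suspend it in $S^3$. This cuts $X$ into blocks, one for each crossing. The blocks are separated by annular walls, one for each edge.

We use singular chains mod 2, modulo chains in $\partial X$. Represent the wall of an edge $e$ by a chain $\omega_e$ of three triangles. Its boundary is the sum of the two suspension arcs over the dual vertices adjacent to $e$. Represent the block of a crossing $c$ by a 3-chain $\xi_c$ whose boundary is the sum of its four wall chains. Making these choices once per orbit, we have $\xi_{\tau c}=\tau\xi_c$. The sum of all the $\xi_c$ represents the fundamental class of $(X,\partial X)$.

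Straighten all simplices by geodesic coning, as in the work of Thurston and Gromov (see [IY] for variable curvature). Straightening is a chain map, is chain homotopic to the identity, and commutes with $\tau$. Both it and the homotopy keep chains in $V$ inside $V$, because the lifts of $V$ are convex. A straight triangle is ruled, so by Gauss–Bonnet it has area at most $\pi/\kappa$.

Let $E(U)\subset M\setminus V$ be the set of points covered an odd number of times by the straightening of $\sum_{c\in U}\xi_c$. Up to sets of measure zero,

$$E(U\triangle U')=E(U)\triangle E(U'),\qquad E(\tau U)=\tau E(U),\qquad E(\text{all crossings})=M\setminus V.$$

The parity changes only across the straightened walls of the edges in $\partial U$. So the perimeter of $E(U)$ in the interior of $M\setminus V$ is at most $(3\pi/\kappa)|\partial U|$.

**Step 2: from subsets of $M$ to sets of ribbons.** Let $\delta_U(x)$ be the fraction of the volume of the $\varepsilon$-ball about $x$ that lies in $E(U)$. This function is continuous on the sets $Z$. Call one of these sets *$U$-mixed* if $\delta_U$ takes a value in $[\frac14,\frac34]$ on it.

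Suppose $\delta_U(x)\in[\frac14,\frac34]$. By the relative isoperimetric inequality in a hyperbolic $\varepsilon$-ball, the perimeter of $E(U)$ in the ball about $x$ is at least a positive absolute constant. By Lemma 6.1(4),

$$\#\{U\text{-mixed sets}\}\le C|\partial U|.\tag{6.1}$$

Let $S(U)$ be the set of ribbons $t$ with $\delta_U>\frac34$ on all of $Z_t$. Suppose a corner $e$ joins $t\in S(U)$ to $t'\notin S(U)$. By connectedness, $Z_e$ or $Z_{t'}$ is $U$-mixed. Each ribbon has at most four corners, so

$$|\partial S(U)|\le C|\partial U|.\tag{6.2}$$

**Step 3: using the symmetry.** Suppose $U\subset U'$ and $U'\setminus U=Y\sqcup\tau Y$. We claim that

$$|s(S(U'))-s(S(U))|\le C\big(|\partial U|+|\partial U'|+|\partial Y|\big).\tag{6.3}$$

Let $t$ be an axial ribbon that lies in exactly one of $S(U)$ and $S(U')$. Suppose $Z_t$ is neither $U$-mixed nor $U'$-mixed, and take $x\in Z_t$. Then one of $\delta_U(x),\delta_{U'}(x)$ exceeds $\frac34$ and the other is below $\frac14$. So the set

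$$E(U)\triangle E(U')=E(Y)\triangle\tau E(Y)$$

fills more than half of the ball about $x$.

It follows that $\delta_Y(x)$ and $\delta_Y(\tau x)$ are not both below $\frac14$, and are not both above $\frac34$. The set $Z_t$ is connected and contains both $x$ and $\tau x$, so it is $Y$-mixed. Now (6.1) gives (6.3).

**Step 4: concentric layers.** Give each face of $D'$ its distance, in the dual graph, from the face containing the north pole. Adjacent faces have different checkerboard colours, so their distances differ by exactly one. The *level* of an edge or crossing is the least distance of an incident face. The ends of an edge of level $j$ have level $j-1$ or $j$.

Let $U_j$ be the set of crossings of level less than $j$. It is $\tau$-invariant. We have $U_0=\emptyset$, and $U_p$ contains every crossing for some $p$. Put $S_j=S(U_j)$ and $\ell_j=|\partial U_j|$. Every edge of $\partial U_j$ has level $j$, so $\sum\ell_j\le2N$. The bound on $|\partial S_j|$ is (6.2).

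Let $\eta$ be a shortest dual path between the two polar faces. It crosses at most one edge of each level. The mod 2 cycle $\eta+\tau\eta$ bounds a set $\Lambda$ of crossings, and $\partial\Lambda$ has at most two edges of each level.

Since $\partial\Lambda$ is invariant, $\tau\Lambda$ is either $\Lambda$ or its complement. Around the north polar face, membership in $\Lambda$ changes at exactly two edges. The half-turn exchanges the two stretches between these edges. So $\tau\Lambda$ is the complement of $\Lambda$.

For $i<j$, put $Y=(U_j\setminus U_i)\cap\Lambda$. Then $U_j\setminus U_i=Y\sqcup\tau Y$ and

$$|\partial Y|\le\ell_i+\ell_j+2(j-i+1).$$

The last inequality of the proposition now follows from (6.3). ∎

We apply the proposition as follows. Given $L\ge1$, call an index $j$ *cheap* if $\ell_j\le L$. The indices $0$ and $p$ are cheap, and at most $2N/L$ indices are not. If $i<j$ are consecutive cheap indices with $b$ indices strictly between them, then

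$$|s(S_j)-s(S_i)|\le C_0(3L+b).\tag{6.4}$$

The numbers $b$ sum to at most $2N/L$. What remains are two isoperimetric estimates, modelled on the classical lower bounds for linear arrangements of grids and of binary trees.

### 6.3. The grid family

Take a grid of squares with $m$ rows and $2m$ columns, with its middle vertical line on the axis. Subdivide each edge on the axis into $m$ edges. Call the resulting graph $P^0$, and put $K_m=K(P^0)$. Then $k=m^2$ and $c(K_m)\asymp m^2$.

**Claim.** *If $|\partial S|\le m/4$, then $s(S)\le k/4$ or $s(S)\ge3k/4$.*

Call a vertex *split* if it is incident both to a ribbon in $S$ and to a ribbon outside $S$. Each split vertex has a corner in $\partial S$, so there are at most $m/4$ split vertices. In particular, some vertical line to the right of the axis has none.

For $0\le i<m$, let $R_i$ be the horizontal line through $v_{im}$ together with the path $v_{im},\dots,v_{im+m-1}$. These subgraphs are disjoint, so at least $3m/4$ of them have no split vertex. The union of those with the chosen vertical line is connected. So the ribbons incident to its vertices are either all in $S$ or all outside $S$. They include at least $3m^2/4$ axial ribbons, which proves the claim.

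Take $L=m/(4C_0)$, with $m$ large. The claim applies to $S_j$ for every cheap $j$. So $s(S_j)$ jumps by at least $k/2$ between some two consecutive cheap indices. By (6.4),

$$\frac{m^2}{2}\le C_0\Big(3L+\frac{2N}{L}\Big)=\frac{3m}{4}+\frac{8C_0^2N}{m}.$$

Hence $c_2(K_m)\ge m^3/(32C_0^2)$ for large $m$.

### 6.4. The arborescent family

Let $k=2^d$, and start with the path $v_0,\dots,v_k$ on the axis. For each dyadic interval $[i2^j,(i+1)2^j]\subset[0,k]$ with $j\ge1$, join the corresponding two vertices by a semicircle on each side of the axis. The resulting graph $P^0$ is 2-connected and has $3k-2$ edges.

This graph is series-parallel between $v_0$ and $v_k$. So $T_P$ is built from crossings by horizontal and vertical sums. Therefore $K'_d=K(P^0)$ is arborescent, and $c(K'_d)\asymp2^d$.

For a dyadic interval $I$, let $t_I$ be the middle ribbon of its right-hand semicircle, or its axial ribbon if $|I|=1$. Suppose $I'$ is a half of $I$. Then $t_I$ and $t_{I'}$ are connected through three consecutive corners at their common vertex. Different pairs $(I,I')$ use different corners.

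Given $S$, put $\chi(I)=1$ if $t_I\in S$ and $\chi(I)=0$ otherwise. Then $\chi(I)\ne\chi(I')$ for at most $|\partial S|$ pairs $(I,I')$, and

$$s(S)=\chi([0,k])\,k+\sum_{(I,I')}\big(\chi(I')-\chi(I)\big)|I'|.$$

Suppose $|\partial S|\le r:=\lfloor d/20\rfloor$. The sum then has at most $r$ nonzero terms, each of the form $\pm2^j$ with $0\le j<d$. So the number of possible values of $s(S)$ is at most

$$2\binom{2d+r}{r}\le2(41e)^{d/20}\le2\sqrt k.$$

Take $L=d/(20C_0)$, with $d$ large. Along the cheap indices, $s(S_j)$ runs from $0$ to $k$ and takes at most $2\sqrt k$ values. So it reaches a new maximum in at most $2\sqrt k$ steps, and the increments of these steps sum to at least $k$. By (6.4),

$$k\le C_0\Big(6L\sqrt k+\frac{2N}{L}\Big).$$

For large $d$ we have $6C_0L\sqrt k\le k/2$. Hence $c_2(K'_d)\ge d\,2^d/(80C_0^2)$.

Together with Lemmas 5.1 and 5.2, the bounds of §§6.3 and 6.4 prove Theorem B. ∎

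In both families the crossing numbers of consecutive members have bounded ratio. So the Corollary follows from Theorems A and B.

## References

[B1] K. Boyle, *Odd order group actions on alternating knots*, arXiv:1906.04308.

[B2] K. Boyle, *Involutions of alternating links*, arXiv:2002.08191.

[BH] S. Bleiler and C. Hodgson, *Spherical space forms and Dehn filling*, Topology 35 (1996).

[BRW] K. Boyle, N. Rouse and B. Williams, *Types of symmetries of knots*, arXiv:2306.04812.

[Co] J. Conant, *A proof of the mod 4 Kawauchi Conjecture*, arXiv:2607.18655.

[CQ] A. F. Costa and C. V. Quach Hongler, *Periodic projections of alternating knots*, arXiv:1905.13718.

[DL] J. Dinkelbach and B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009).

[EQW] N. Ermotti, C. V. Quach Hongler and C. Weber, *On the visibility of the +achirality of alternating knots*, arXiv:1503.01897.

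[FP] D. Futer and J. S. Purcell, *Links with no exceptional surgeries*, Comment. Math. Helv. 82 (2007); arXiv:math/0412307.

[IY] H. Inoue and K. Yano, *The Gromov invariant of negatively curved manifolds*, Topology 21 (1982).

[La] C. Lamm, *Symmetric diagrams for all strongly invertible knots up to 10 crossings*, arXiv:2210.13198.

[Lu] F. Luo, *Actions of finite groups on knot complements*, Pacific J. Math. 154 (1992).

[Me] W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984).

[MT] W. Menasco and M. Thistlethwaite, *The classification of alternating links*, Ann. of Math. 138 (1993).

[Mu] K. Murasugi, *Jones polynomials and classical conjectures in knot theory*, Topology 26 (1987).

[Na] J. Nanasawa, *Equivariant crossing numbers for two-bridge knots*, arXiv:2304.00540.

[Pu] J. S. Purcell, *Hyperbolic Knot Theory*, Amer. Math. Soc., 2020; arXiv:2002.12652.

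[QW] C. V. Quach Hongler and C. Weber, *Link projections and flypes*, arXiv:0906.2059.
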